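\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\boldsymbol{\mathcal{M}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Step}[1]{\smallskip\noindent\textbf{Step #1.}}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case #1.}}

\begin{document}

\title[Stable rotating Riesz stars beyond the mass-critical threshold]{Existence and nonlinear stability of rotating Riesz stars beyond the mass-critical threshold}
\author{Claude}
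\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating steady states of the attractive compressible Euler--Riesz equations with a prescribed, non-decreasing distribution of angular momentum. Nonlinear stability of these states has been known below the critical mass, for subhomogeneous angular momentum profiles, and for flows that preserve the cylindrical mass of every particle. We remove all three restrictions. For Riesz exponents $\alpha\in(0,2)$, we show that rotation lowers the critical adiabatic exponent for energy minimisation from $\frac{3+\alpha}{3}$ to $\max\{1,\frac{3\alpha-1}{\alpha+1}\}$, and that this value is sharp. In the Newtonian case, we obtain compactly supported, energy minimising rotating polytropes for every $\gamma>1$, and stability of rotating white dwarfs of every mass. Stability refers to the set of minimisers, and holds among axisymmetric weak solutions that satisfy the energy inequality and conserve the distribution of angular momentum. For $\gamma>\frac{6}{6-\alpha}$, every sufficiently small axisymmetric perturbation is allowed.
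\end{abstract}

\subjclass[2020]{35Q35, 35Q31, 35B35, 35A15, 76N10}
\keywords{Compressible Euler--Riesz equations; rotating stars; nonlinear stability; critical exponents; rearrangements.}
\maketitle
\tableofcontents

\section{Introduction}

The attractive compressible Euler--Riesz equations (CEREs) in $\R^3$ are
\begin{equation}\label{ER}
\begin{cases}
\partial_t\rho+\nabla\cdot\M=0,\\[1mm]
\displaystyle\partial_t\M+\nabla\cdot\Big(\frac{\M\otimes\M}{\rho}\Big)+\nabla p(\rho)+\rho\nabla(\Phi_\alpha*\rho)=\boldsymbol{0},
\end{cases}
\end{equation}
with density $\rho$, momentum $\M=\rho\boldsymbol{u}$, pressure $p$, and kernel $\Phi_\alpha(\x)=-|\x|^{-\alpha}/\alpha$ for $\alpha\in(0,3)$. The choice $\alpha=1$ gives the compressible Euler--Poisson equations (CEPEs) of a gaseous star. The standard pressures are the polytropic law $p=a_0\rho^\gamma$ and the white dwarf law, which is asymptotic to a multiple of $\rho^{5/3}$ near vacuum and of $\rho^{4/3}$ at infinity. Without rotation, the energy at fixed mass is unbounded below if $\gamma<\frac{3+\alpha}{3}$, and also for a white dwarf heavier than the Chandrasekhar mass.

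\smallskip

Rotating stars of the CEPEs with a prescribed angular momentum profile were constructed as energy minimisers by Auchmuty--Beals \cite{AB}; see also Lions \cite{Lions81}. Friedman--Turkington \cite{FT} proved that rotating white dwarfs exist for every mass. For $\frac65<\gamma<\frac43$, steady states have been obtained by perturbation of, and continuation from, non-rotating stars by Jang--Makino \cite{JM} and Strauss--Wu \cite{SW}. Following the work of Rein \cite{Rein} on non-rotating stars, Luo--Smoller \cite{LS08,LS09} proved conditional nonlinear stability of rotating minimisers. Charles \cite{Charles} extended this to the CEREs with $\alpha\in(0,2)$. He also constructed rotating stars with $\frac{6}{6-\alpha}<\gamma<\frac{3+\alpha}{3}$ and studied their instability; for $\alpha\le2$, his construction requires the profile to vanish to high order on the axis. Chen--Yuan \cite{CY} have since obtained finite-time relative entropy estimates around rotating stars. At the linear level, Lin--Wang \cite{LW} found a sharp stability criterion, and Wang \cite{Wang} proved spectral stability of slowly and uniformly rotating polytropes for $\gamma$ in a small left neighbourhood of $\frac43$.

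\smallskip

The nonlinear stability theorems of \cite{LS08,LS09,Charles} share three restrictions. First, the pressure alone has to prevent collapse, which excludes $\gamma<\frac{3+\alpha}{3}$ and heavy white dwarfs. Second, the squared angular momentum $L$, as a function of the cylindrical mass $m$, has to satisfy $L(am)\geq a^{\frac{5-\alpha}{3}}L(m)$ for $0<a<1$. This excludes the behaviour $L(m)\sim m^2$ of a star with finite, non-zero angular velocity on its axis. Third, the perturbed flow has to obey exactly the same relation between angular momentum and cylindrical mass as the star, at all times. The last assumption is also made in \cite{CY}, and even smooth flows do not satisfy it in general; see Remark \ref{remA3}.

\smallskip

This paper removes the three restrictions. The results are stated in \S\ref{results}. In \S\ref{coercivity}, we bound the potential energy by the internal and rotational energies together. The bound comes from a decomposition of space into rings, and the collapse of thin rings determines the new critical exponent. In \S\ref{existence}, we construct the stars and prove compactness of minimising sequences. In \S\ref{stability}, we prove stability, and in \S\ref{sharp} we show that the thresholds cannot be improved.

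\smallskip

Several difficulties arise. Without subhomogeneity, the scaling proof of strict subadditivity is unavailable, and for $\gamma<\frac{3+\alpha}{3}$ the usual far-field argument no longer prevents mass from escaping. We relax the mass constraint and prove that the Lagrange multiplier is positive. We then exclude splitting by an explicit gain in the rearrangement inequality. The idea of deducing compactness of a sequence from that of its symmetrisations is due to Burchard--Guo \cite{BG}. For the dynamics, we use the fact that the rotational energy is least when the angular momentum increases outwards. This is Rayleigh's interchange argument \cite{Rayleigh}; conserved distribution functions are used in a similar way by Burton \cite{Burton} and Lemou--M\'ehats--Rapha\"el \cite{LMR}. Finally, in the mass-supercritical regime, an arbitrarily small perturbation of the profile can make the energy unbounded below. We show by continuity in time that the flow cannot reach the collapsed configurations.

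\section{Preliminaries and results}\label{results}

We use cylindrical coordinates $r=\sqrt{x_1^2+x_2^2}$ and $z=x_3$, with frame $\boldsymbol{e}_r,\boldsymbol{e}_\theta,\boldsymbol{e}_3$. A \emph{density} is a non-negative axisymmetric function $\varrho\in L^1(\R^3)$. We write $\varrho(S)=\int_S\varrho\dd\x$ and $m_\varrho(s)=\varrho(\{r\leq s\})$. Balls in $\R^3$ are denoted by $B_t(\x)$, and $B_t=B_t(\boldsymbol{0})$. Throughout, $M>0$ is fixed, $q:=\frac{3+\alpha}{3}$, and
\begin{gather}
p\in C^1([0,\infty)),\quad p(0)=0,\quad p'>0\text{ on }(0,\infty),\quad \int_0^1\frac{p(\tau)}{\tau^2}\dd\tau<\infty,\label{P}\\
L\in C([0,M])\text{ is non-negative and non-decreasing}.\label{L}
\end{gather}
The function $\Pi(\rho):=\rho\int_0^\rho p(\tau)\tau^{-2}\dd\tau$ is $C^1$ and strictly convex, with $\Pi(0)=\Pi'(0)=0$. For a density of mass at most $M$, set $V_\varrho:=-\Phi_\alpha*\varrho\geq0$ and
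\[
U(\varrho):=\int\Pi(\varrho)\dd\x,\qquad K_L(\varrho):=\frac12\int\frac{\varrho L(m_\varrho(r))}{r^2}\dd\x,\qquad W(\varrho):=\frac12\int\varrho V_\varrho\dd\x .
\]
The free-energy is $\G_L:=U+K_L-W$. We drop the index $L$ when there is no ambiguity. Let $X_M$ be the set of densities of mass $M$ with $U+K<\infty$, and define
\[
g_M:=\inf_{X_M}\G,\qquad \cS:=\{\varrho\in X_M\,|\,\G(\varrho)=g_M\}.
\]

\begin{definition}[{\cite[Definition 2.2]{Charles}}]
A bounded density $\bar\rho$ is a \emph{rotating Riesz star} if, for some $\mu>0$,
\begin{equation}\label{EL}
\Pi'(\bar\rho)=(V_{\bar\rho}-\Psi-\mu)_+,\qquad\text{where }\ \Psi(r):=\int_r^\infty\frac{L(m_{\bar\rho}(s))}{s^3}\dd s .
\end{equation}
Its velocity is $\bar{\boldsymbol{u}}=r^{-1}\sqrt{L(m_{\bar\rho}(r))}\,\boldsymbol{e}_\theta$.
\end{definition}

With $C_*$ the optimal constant in Lemma \ref{HLS}, define $M_\pm\in[0,\infty]$ by
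\[
M_-:=\Big(\frac{6}{C_*}\limsup_{\rho\to0}\frac{p(\rho)}{\rho^q}\Big)^{\frac{3}{3-\alpha}},\qquad
M_+:=\Big(\frac{6}{C_*}\liminf_{\rho\to\infty}\frac{p(\rho)}{\rho^q}\Big)^{\frac{3}{3-\alpha}}.
\]
For a white dwarf, $M_-=0$ and $M_+$ is the Chandrasekhar mass. Let
\[
M_L:=\sup\big(\{0\}\cup\{m\in[0,M]\,|\,L(m)=0\}\big)
\]
be the mass of the non-rotating core. For $\alpha\in(0,2)$ and $1<\gamma<q$, set
\[
\gamma_*:=\max\Big\{1,\frac{3\alpha-1}{\alpha+1}\Big\},\qquad
\omega_*:=\frac{7-\alpha-(5-\alpha)\gamma}{3+\alpha-3\gamma},
\]
and put $\omega_*:=\infty$ if $\gamma=q$. The exponent $\omega_*$ was identified by scaling in \cite{Charles}. We have $\gamma_*<q$, and
\begin{equation}\label{omega2}
\omega_*-2=\frac{(\alpha+1)\gamma-(3\alpha-1)}{3+\alpha-3\gamma}>0\qquad\text{for }\gamma_*<\gamma<q .
\end{equation}

We consider three regimes, in which $\kappa>0$ is a small constant.
\begin{enumerate}
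\item[(R$_1$)] $\alpha\in(0,2)$, $M>M_-$ and $M_L<M_+$.
\item[(R$_2$)] $\alpha\in(0,2)$, and there are $\gamma\in(\gamma_*,q)$, $\omega\in[0,\omega_*)$ and $c_0>0$ such that
\[
\liminf_{\rho\to\infty}p(\rho)\rho^{-\gamma}>0,\qquad L(m)\geq c_0m^\omega\quad\text{on }(0,M].
\]
In addition, either $M>M_-$, or $\lim_{\rho\to\infty}p(\rho)\rho^{-q}=0$ and $L(M)\leq\kappa$.
\item[(R$_3$)] $\alpha\in[2,3)$, $M_-<M<M_+$ and $L(M)\leq\kappa$.
\end{enumerate}
In (R$_1$) and (R$_3$), we set $\gamma:=q$. Then, in every regime,
\begin{equation}\label{growth}
1<\gamma<2,\qquad \rho^\gamma\leq C(\Pi(\rho)+\rho)\quad\text{for all }\rho\geq0 .
\end{equation}

\begin{theorem}[Existence]\label{thmE}
There exists $\kappa=\kappa(\alpha,\gamma,p,M)>0$ such that the following holds under \eqref{P}--\eqref{L} in each of the regimes {\rm(R$_1$)--(R$_3$)}. We have $-\infty<g_M<0$ and $\cS\neq\emptyset$. Every element of $\cS$ is a continuous, compactly supported rotating Riesz star. Every minimising sequence in $X_M$ has a subsequence that converges in $L^1(\R^3)$, after vertical translations, to an element of $\cS$.
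\end{theorem}

We turn to the dynamics. A \emph{state} is an axisymmetric pair $(\rho,\M)$ such that $\rho\not\equiv0$ is a density, $U(\rho)+W(\rho)<\infty$, $\M$ vanishes in the vacuum, and $\M/\sqrt\rho\in L^2$, the quotient being zero in the vacuum. Its energy and its specific angular momentum are
\[
E(\rho,\M):=\frac12\int\frac{|\M|^2}{\rho}\dd\x+U(\rho)-W(\rho),\qquad j:=\frac{r\,\M\cdot\boldsymbol{e}_\theta}{\rho}.
\]
Its \emph{angular momentum distribution} is the measure $\nu(S):=\rho(\{j\in S\})$ on $\R$. The non-decreasing rearrangement of $j^2$ is
\[
L_\nu(m):=\inf\big\{\lambda\geq0\,\big|\,\nu([-\sqrt\lambda,\sqrt\lambda])\geq m\big\},\qquad 0<m<\nu(\R).
\]

\begin{definition}\label{sol}
Let $T\in(0,\infty]$. A weak solution $(\rho,\M)$ of \eqref{ER} on $[0,T)$, whose initial data $(\rho_0,\M_0)$ form a state with distribution $\nu_0$, is \emph{admissible} if:
\begin{enumerate}
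\item[(a)] its mass, internal energy and kinetic energy are essentially bounded on compact subintervals of $[0,T)$;
\item[(b)] for a.e.\ $t$, the pair $(\rho,\M)(t)$ is a state and $E(\rho,\M)(t)\leq E(\rho_0,\M_0)$;
\item[(c)] for a.e.\ $t$, its angular momentum distribution equals $\nu_0$.
\end{enumerate}
\end{definition}

Only the continuity equation and (a)--(c) will be used.

\begin{remark}\label{remA3}
Axisymmetric pressure and potential forces exert no torque about the axis. Classical solutions therefore satisfy $\partial_t(\rho\beta(j))+\nabla\cdot(\M\beta(j))=0$ for every $\beta\in C^1$, which gives (c). This identity persists across axisymmetric shocks and contact discontinuities, since the Rankine--Hugoniot conditions make the product of the mass flux and the jump of $j$ vanish.

In \cite{LS08,LS09,Charles}, it is assumed in addition that $m_{\rho(t)}(r)$ is constant along particle paths. For a smooth flow, the material derivative of this quantity at $(r,z)$ is
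\[
2\pi r\int_\R\rho(r,w)\big(u^r(r,z)-u^r(r,w)\big)\dd w .
\]
That assumption thus forces the radial velocity to be independent of the height.
\end{remark}

We measure the distance between states by the metric
\[
d\big((\rho,\M),(\rho',\M')\big):=\|\rho-\rho'\|_{L^1}+\|\Pi(\rho)-\Pi(\rho')\|_{L^1}+\Big\|\frac{\M}{\sqrt\rho}-\frac{\M'}{\sqrt{\rho'}}\Big\|_{L^2},
\]
and we identify $\bar\rho\in\cS$ with the state $(\bar\rho,\bar\rho\bar{\boldsymbol{u}})$.

\begin{theorem}[Nonlinear stability]\label{thmS}
Let the assumptions of Theorem \ref{thmE} hold.
\begin{enumerate}
\item[{\rm(a)}] Suppose $\gamma>\frac{6}{6-\alpha}$, which is automatic in {\rm(R$_1$)} and {\rm(R$_3$)}. For every $\varepsilon>0$, there exists $\delta>0$ such that every admissible solution, on any interval $[0,T)$, with $d((\rho_0,\M_0),\cS)<\delta$ satisfies
\[
d\big((\rho,\M)(t),\cS\big)<\varepsilon\qquad\text{for a.e. }t\in(0,T).
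\]
\item[{\rm(b)}] Suppose $\gamma\leq\frac{6}{6-\alpha}$, and fix $c_1>0$. The same statement holds, with $\delta$ depending also on $c_1$, for initial data satisfying $L_{\nu_0}(m)\geq c_1m^\omega$.
\end{enumerate}
\end{theorem}

The perturbation need not have the mass or the angular momentum distribution of the star. If the minimiser is unique up to vertical translation, as is assumed in \cite[Theorem 2.5]{Charles}, then Theorem \ref{thmS} gives orbital stability of that star. The hypotheses of that theorem include $\alpha<2$ and $M_-<M<M_+$, so they fall within (R$_1$); see Remark \ref{recover}. As in the earlier works, the result is conditional, in that we do not construct global weak solutions.

\begin{corollary}[The CEPEs]
Let $\alpha=1$ and let $L$ satisfy \eqref{L}. Theorems \ref{thmE} and \ref{thmS} apply to:
\begin{enumerate}
\item[{\rm(a)}] polytropes with exponent greater than $\frac43$, for all $M$ and $L$;
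\item[{\rm(b)}] white dwarfs of any mass whose non-rotating core is lighter than the Chandrasekhar mass;
\item[{\rm(c)}] polytropes with $\gamma=\frac43$, if $M_L<(6a_0/C_*)^{3/2}<M$;
\item[{\rm(d)}] polytropes with $1<\gamma<\frac43$ and any mass, if $L(M)\leq\kappa$ and $L(m)\geq c_0m^\omega$ for some $c_0>0$ and $0\le\omega<\frac{6-4\gamma}{4-3\gamma}$. The value $\omega=2$ is always allowed.
\end{enumerate}
\end{corollary}

In (b), existence for $M_L=0$ and regular profiles is due to \cite{FT}; the new assertion there is stability. Our last result shows that the thresholds are optimal for the variational problem.

\begin{theorem}[Sharpness]\label{thmO}
Let $\alpha\in(0,2)$ and assume \eqref{P}--\eqref{L}. Then $g_M=-\infty$ in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $p=a_0\rho^\gamma$ with $1<\gamma<\gamma_*$;
\item[{\rm(b)}] $p=a_0\rho^\gamma$ with $\frac{6}{6-\alpha}<\gamma<q$, and $\liminf_{m\to0}L(m)m^{-\omega_*}=0$;
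\item[{\rm(c)}] $p(\rho)\rho^{-q}$ has a finite limit as $\rho\to\infty$, and $M_L>M_+$.
\end{enumerate}
Moreover, if $p=a_0\rho^\gamma$ with $\gamma_*<\gamma<q$, and $L(m)\geq c_0m^\omega$ with $0\le\omega<\omega_*$ and $c_0$ sufficiently large, then $g_M=0$ and $\cS=\emptyset$. Hence the bound on $L(M)$ in {\rm(R$_2$)} cannot be omitted.
\end{theorem}

We make no claim about the endpoints $\gamma=\gamma_*$, $\omega=\omega_*$ and $M_L=M_+$, or about the optimality of $\omega_*$ for $\gamma\leq\frac{6}{6-\alpha}$.

\section{Coercivity of the free-energy}\label{coercivity}

A \emph{profile} is any non-decreasing function $L:(0,M')\to[0,\infty)$, with $M'>0$. We write $A(m):=\int_0^mL$, and define $K_L$ as before on densities of mass at most $M'$. The map $\x\mapsto m_\varrho(r(\x))$ carries $\varrho\dd\x$ to Lebesgue measure on $[0,\|\varrho\|_{L^1}]$. Since $\frac1{2r^2}=\int_r^\infty s^{-3}\dd s$, Tonelli's theorem gives
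\begin{equation}\label{KA}
K_L(\varrho)=\int_0^\infty A(m_\varrho(s))s^{-3}\dd s .
\end{equation}
As $A$ is convex and non-decreasing with $A(0)=0$, the functional $K_L$ is monotone and superadditive. Furthermore, if $f$ is supported in $\{r\le R\}$, then $K_L(f)\ge A(\|f\|_{L^1})/(2R^2)$. For $L$ as in \eqref{L}, we also have
\begin{equation}\label{Kadd}
K_L(f+h)\leq K_L(f)+\frac{L(M)}2\int\frac{h}{r^2}\dd\x .
\end{equation}

To separate the short-range part of the potential energy, define
\[
F_\varrho(t):=\iint_{|\x-\y|<t}\varrho(\x)\varrho(\y)\dd\x\dd\y,\qquad W_\delta(\varrho):=\frac12\int_0^\delta F_\varrho(t)t^{-\alpha-1}\dd t .
\]
With the bounded Lipschitz kernel $\chi_\delta(\x):=\alpha^{-1}\max\{|\x|,\delta\}^{-\alpha}$, we have
\begin{equation}\label{split}
W(\varrho)=W_\infty(\varrho)=W_\delta(\varrho)+\frac12\int\varrho\,(\chi_\delta*\varrho)\dd\x\leq W_\delta(\varrho)+\frac{\|\varrho\|_{L^1}^2}{2\alpha\delta^\alpha}.
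\end{equation}

The first estimate does not use rotation.

\begin{lemma}\label{cubes}
For $1<\gamma<2$, every density satisfies
\begin{equation}\label{cube}
F_\varrho(t)\leq Ct^{3(\gamma-1)}\Big(\sup_{\x}\varrho(B_t(\x))\Big)^{2-\gamma}\int\varrho^\gamma\dd\x .
\end{equation}
If also $\gamma>\frac{6}{6-\alpha}$, then $W_\delta(\varrho)\leq C\delta^\eta\|\varrho\|_{L^\gamma}^2$ with $\eta=\frac{6(\gamma-1)}{\gamma}-\alpha>0$.
\end{lemma}

\begin{proof}
Partition $\R^3$ into cubes $Q$ of side $t$. Points at distance less than $t$ lie in equal or adjacent cubes, so $F_\varrho(t)\leq C\sum_Q\varrho(Q)^2$. H\"older's inequality gives $\varrho(Q)^\gamma\leq t^{3(\gamma-1)}\int_Q\varrho^\gamma$, and \eqref{cube} follows. For the second claim, insert $\varrho(B_t(\x))\leq Ct^{3(\gamma-1)/\gamma}\|\varrho\|_{L^\gamma}$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{rings}
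Let $\alpha\in(0,2)$, $\gamma_*<\gamma\leq q$ and $0\leq\omega<\omega_*$. Let $L$ be a profile on $(0,M')$ with $L(m)\geq c_0m^\omega$, where $c_0>0$. There are $\vartheta\in(0,1)$ and $\eta,C>0$, depending only on $\alpha,\gamma,\omega$ and an upper bound for $M'$, such that
\begin{equation}\label{key}
W_\delta(\varrho)\leq C\delta^\eta\Big(\int\varrho^\gamma\dd\x\Big)^{1-\vartheta}\Big(\frac{K_L(\varrho)}{c_0}\Big)^\vartheta
\end{equation}
for all $\delta>0$ and all densities of mass at most $M'$. If $\gamma<q$, then also
\begin{equation}\label{key2}
W(\varrho)\leq C\Big(\int\varrho^\gamma\dd\x\Big)^{1-\vartheta_0}\Big(\frac{K_L(\varrho)}{c_0}\Big)^{\vartheta_0},\qquad \vartheta_0:=\frac{3+\alpha-3\gamma}{5-3\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The proof has two steps.

\Step{1} Fix $t>0$. For integers $i\geq1$ and $k\in\mathbb{Z}$, let $m_{ik}$ be the mass of the ring
\[
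D_{ik}:=\{(i-1)t\leq r<it,\ kt\leq z<(k+1)t\}.
\]
If $\x\in D_{ik}$ and $|\x-\y|<t$, then $\y\in D_{i'k'}$ with $|i-i'|,|k-k'|\leq1$, and the azimuthal angles of $\x$ and $\y$ differ by at most $C/i$. By axisymmetry, $\varrho(B_t(\x))$ is at most $C/i$ times the total mass of these rings. Hence
\[
F_\varrho(t)\leq C\sum_{i,k}\frac{m_{ik}^2}{i}.
\]
Set $a_{ik}:=m_{ik}^\gamma(it^3)^{1-\gamma}$ and $b_{ik}:=m_{ik}^{\omega+1}(it)^{-2}$. Jensen's inequality with $|D_{ik}|\leq2\pi it^3$, and the superadditivity of $K_L$, give
\[
\sum_{i,k}a_{ik}\leq C\int\varrho^\gamma\dd\x,\qquad \sum_{i,k}b_{ik}\leq \frac{CK_L(\varrho)}{c_0}.
\]
For $\vartheta\in(0,1)$, we compute
\[
a_{ik}^{1-\vartheta}b_{ik}^\vartheta=m_{ik}^{\gamma+\vartheta(\omega+1-\gamma)}\;i^{\,1-\gamma-\vartheta(3-\gamma)}\;t^{-\alpha-(5-3\gamma)(\vartheta-\vartheta_0)}.
\]
Suppose that
\begin{equation}\label{theta}
\gamma+\vartheta\big(\max\{\omega,2\}+1-\gamma\big)\leq2 .
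\end{equation}
Then the exponent of $m_{ik}$ is at most $2$, and that of $i$ is at least $-1$. Since $m_{ik}\leq M'$ and $i\geq1$, H\"older's inequality for sums yields
\begin{equation}\label{Fbound}
F_\varrho(t)\leq Ct^{\alpha+(5-3\gamma)(\vartheta-\vartheta_0)}\Big(\int\varrho^\gamma\dd\x\Big)^{1-\vartheta}\Big(\frac{K_L(\varrho)}{c_0}\Big)^\vartheta .
\end{equation}

\Step{2} Since $\alpha<2$, we have $\gamma<\frac53$ and $\vartheta_0\in[0,1)$. Inequality \eqref{theta} is strict at $\vartheta=\vartheta_0$. This is clear if $\gamma=q$, as then $\vartheta_0=0$. If $\gamma<q$, it follows from the identity $\gamma+\vartheta_0(\omega_*+1-\gamma)=2$ and from $\max\{\omega,2\}<\omega_*$; see \eqref{omega2}. We may therefore take $\vartheta$ slightly larger than $\vartheta_0$, and integrating \eqref{Fbound} gives \eqref{key}.

If $\gamma<q$, both values $\vartheta=\vartheta_0\pm\epsilon$ are allowed for a small $\epsilon>0$. With $y:=t^{5-3\gamma}K_L(\varrho)/(c_0\int\varrho^\gamma)$, we find that $t^{-\alpha}F_\varrho(t)$ is bounded by $\min\{y^\epsilon,y^{-\epsilon}\}$ times the right-hand side of \eqref{key2}. Integration against $\mathrm{d}t/t$ proves \eqref{key2}.
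\end{proof}

Let $Y_M$ be the set of densities of mass \emph{at most} $M$ with $U+K<\infty$.

\begin{lemma}\label{coer}
In each regime, and for any value of $\kappa$, the following hold.
\begin{enumerate}
\item[{\rm(a)}] There are $\sigma<1$ and $C>0$ such that $W\leq\sigma(U+K)+C$ on $Y_M$. In {\rm(R$_3$)}, these constants do not depend on $L$.
\item[{\rm(b)}] For every $\epsilon>0$, all $f\in Y_M$ of sufficiently small mass satisfy $W(f)\leq\epsilon\big(U(f)+K(f)+\|f\|_{L^1}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\Case{1} In (R$_2$), it follows from \eqref{growth}, \eqref{split} and \eqref{key} that
\begin{equation}\label{R2}
W(f)\leq C\delta^\eta\big(U(f)+K(f)+\|f\|_{L^1}\big)+C\delta^{-\alpha}\|f\|_{L^1}^2 .
\end{equation}
Both claims follow by taking $\delta$ small.

\Case{2} In (R$_1$) and (R$_3$), claim (b) follows from Lemma \ref{HLS} and \eqref{growth}. The definition of $M_+$ gives $\liminf_{\rho\to\infty}\Pi(\rho)\rho^{-q}\geq\frac{C_*}{2\alpha}M_+^{2-q}$. By Lemma \ref{HLS}, for each $m_1<M_+$ there is thus a $\sigma_1<1$ such that
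\begin{equation}\label{inner}
W(f)\leq\sigma_1U(f)+C\qquad\text{whenever }\|f\|_{L^1}\leq m_1 .
\end{equation}
This proves (a) if $M<M_+$.

Otherwise we are in (R$_1$), and we fix $m_1\in(M_L,M_+)$, so that $L(m_1)>0$. Let $\varrho\in Y_M$ have mass greater than $m_1$. Choose $s$ with $m_\varrho(s)=m_1$, and set $f=\varrho\one_{\{r\leq s\}}$ and $h=\varrho-f$. Then $\frac12L(m_1)\int hr^{-2}\dd\x\leq K(\varrho)$. We apply \eqref{key} to $h$, with $\gamma=q$, $\omega=0$ and the constant profile $L(m_1)$. Together with \eqref{split}, this gives
\[
W(h)\leq\epsilon\big(U(\varrho)+K(\varrho)\big)+C_\epsilon\qquad\text{for every }\epsilon>0 .
\]
Since the Riesz kernel is positive definite, $W(\varrho)\leq(1+\tau)W(f)+(1+\tau^{-1})W(h)$ for all $\tau>0$. We conclude from \eqref{inner}, choosing first $\tau$ and then $\epsilon$ small.
\end{proof}

\section{Existence of rotating Riesz stars}\label{existence}

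We first solve the relaxed problem
\[
\tilde g_M:=\inf_{Y_M}\G\in(-\infty,0],
\]
and then show that its minimisers have mass $M$. Relaxing the mass in this way is a standard device, familiar from Thomas--Fermi theory.

Let $\varrho^\#$ be the symmetric decreasing rearrangement of $\varrho$ in the variable $z$. It preserves $m_\varrho$, $U$ and $K_L$, and it does not decrease $W$, by Lemma \ref{Riesz}. Its use as a source of compactness follows \cite{Lions81} and \cite[\S5]{Charles}. We have
\begin{equation}\label{decay}
\varrho^\#(B_t(\x))\leq C\|\varrho\|_{L^1}\frac{t}{|\x|}\qquad\text{for all }t>0\text{ and }\x\neq\boldsymbol{0}.
\end{equation}
To see this, we may assume $t<|\x|/4$. If $r(\x)\geq|\x|/2$, the ball subtends an azimuthal angle of at most $Ct/|\x|$. Otherwise, it lies in a horizontal slab of thickness $2t$ at distance at least $|\x|/4$ from $\{z=0\}$, and we use monotonicity in $|z|$.

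For the stability proof, we need to let the mass and the profile vary along a sequence.

\begin{definition}
A sequence of densities $\varrho_k$, with profiles $L_k$ on $(0,M_k)$, is \emph{controlled} if:
\begin{enumerate}
\item[(a)] $\|\varrho_k\|_{L^1}\leq M_k\to M$, and $L_k\to L$ pointwise on $(0,M)$;
\item[(b)] $U(\varrho_k)+K_{L_k}(\varrho_k)$ is bounded;
\item[(c)] in the case $\gamma\leq\frac6{6-\alpha}$, we have $L_k(m)\geq c_1m^\omega$ for some fixed $c_1>0$.
\end{enumerate}
It is \emph{almost minimising} if, in addition, $\limsup_k\G_{L_k}(\varrho_k)\leq\tilde g_M$.
\end{definition}

Both properties are preserved by vertical translations and by $\varrho\mapsto\varrho^\#$. By \eqref{growth} and Lemmas \ref{cubes} and \ref{rings}, a controlled sequence is bounded in $L^\gamma$ and satisfies
\begin{equation}\label{short}
\lim_{\delta\to0}\sup_kW_\delta(\varrho_k)=0 .
\end{equation}

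\begin{lemma}\label{lsc}
Let $\varrho_k$ be almost minimising, and suppose that
\begin{equation}\label{far}
\lim_{|\x|\to\infty}\sup_k\varrho_k(B_t(\x))=0\qquad\text{for every }t>0 .
\end{equation}
Then there is a minimiser $\bar\rho$ of $\G$ over $Y_M$ such that, along a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
\varrho_k\to\bar\rho\ \text{ a.e.},\qquad\Pi(\varrho_k)\to\Pi(\bar\rho)\ \text{ in }L^1,\\
K_{L_k}(\varrho_k)\to K_L(\bar\rho),\qquad W(\varrho_k)\to W(\bar\rho).
\end{gathered}
\end{equation}
In particular, $\tilde g_M$ is attained.
\end{lemma}

\begin{proof}
Along a subsequence, $\varrho_k\rightharpoonup\bar\rho$ in $L^\gamma$, where $\bar\rho$ is a density of mass at most $M$. By convexity, $U(\bar\rho)\leq\liminf U(\varrho_k)$. Testing against bounded cylinders gives $\liminf m_{\varrho_k}(s)\geq m_{\bar\rho}(s)$. Hence $\liminf A_k(m_{\varrho_k}(s))\geq A(m_{\bar\rho}(s))$ by Fatou's lemma, where $A_k(m)=\int_0^mL_k$. Applying Fatou's lemma again in \eqref{KA}, we obtain $K_L(\bar\rho)\leq\liminf K_{L_k}(\varrho_k)$. Thus $\bar\rho\in Y_M$, and $W(\bar\rho)<\infty$ by Lemma \ref{coer}.

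For fixed $\delta$, the functions $\chi_\delta*\varrho_k$ are uniformly Lipschitz and converge pointwise to $\chi_\delta*\bar\rho$. By \eqref{far}, they tend to zero at infinity uniformly in $k$. The convergence is therefore uniform, and $\int\varrho_k(\chi_\delta*\varrho_k)\to\int\bar\rho(\chi_\delta*\bar\rho)$. From \eqref{split} and \eqref{short}, we get $W(\varrho_k)\to W(\bar\rho)$.

It follows that $\G(\bar\rho)\leq\tilde g_M$. So $\bar\rho$ is a minimiser, and both $U(\varrho_k)\to U(\bar\rho)$ and $K_{L_k}(\varrho_k)\to K_L(\bar\rho)$. By weak lower semi-continuity of $U$, the non-negative functions
\[
\tfrac12\Pi(\varrho_k)+\tfrac12\Pi(\bar\rho)-\Pi\big(\tfrac12(\varrho_k+\bar\rho)\big)
\]
tend to zero in $L^1$, and so a.e.\ along a subsequence. Strict convexity gives $\varrho_k\to\bar\rho$ a.e., and Scheff\'e's lemma gives $\Pi(\varrho_k)\to\Pi(\bar\rho)$ in $L^1$.

Finally, a minimising sequence in $Y_M$, with $L_k=L$, is almost minimising by Lemma \ref{coer}(a). Its rearrangement satisfies \eqref{far} by \eqref{decay}.
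\end{proof}

We next derive the Euler--Lagrange equation. The usual $L^p$ bootstrap does not start when $\gamma\leq\frac{6}{6-\alpha}$, so we prove boundedness by a level set argument that uses the rotation.

\begin{lemma}\label{regular}
Let $\bar\rho\not\equiv0$ minimise $\G$ over $Y_M$. Then $\bar\rho$ is a vertical translate of $\bar\rho^\#$, is bounded and continuous, and satisfies \eqref{EL} for some $\mu\geq0$. If $\mu>0$, then $\bar\rho$ has mass $M$ and compact support.
\end{lemma}

\begin{proof}
We write $V=V_{\bar\rho}$, note that $0\leq\Psi\leq L(M)/(2r^2)$, and argue in three steps.

\Step{1} By minimality, $W(\bar\rho)=W(\bar\rho^\#)<\infty$. The equality case of Lemma \ref{Riesz} shows that almost every pair of non-zero vertical sections of $\bar\rho$ is symmetric decreasing about a common height. By Fubini's theorem, this height is the same for almost all non-zero sections.

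\Step{2} Let $N>1$. Let $v$ be bounded and axisymmetric, vanish outside $\{r\geq N^{-1},\,|\x|\leq N,\,\bar\rho\leq N\}$, and be non-negative on $\{\bar\rho<N^{-1}\}$. If $\bar\rho$ has mass $M$, assume also $\int v\leq0$. Then $\bar\rho+\tau v\in Y_M$ for small $\tau>0$. Since $A\in C^1([0,M])$ and $m_v$ vanishes near zero, we may differentiate \eqref{KA} at $\tau=0$, and the result is $\int_0^\infty L(m_{\bar\rho}(s))m_v(s)s^{-3}\dd s=\int v\Psi\dd\x$. Thus
\[
\int Hv\dd\x\geq0,\qquad H:=\Pi'(\bar\rho)+\Psi-V .
\]
Taking $v=|S_1|^{-1}\one_{S_1}-|S_2|^{-1}\one_{S_2}$ with $S_2\subset\{\bar\rho\geq N^{-1}\}$, and letting $N\to\infty$, we find $\mu\in\R$ such that $H\geq-\mu$ a.e., with equality a.e.\ on $\{\bar\rho>0\}$. This is \eqref{EL}. The choice $v=-\one_{S_2}$ gives $\mu\geq0$. If the mass is less than $M$, the choice $v=\one_{S_1}$ gives $\mu=0$.

\Step{3} Let $\phi(\lambda):=\bar\rho(\{V>\lambda\})$, which tends to zero as $\lambda\to\infty$. For large $\lambda\geq1$, set $f=\bar\rho\one_{\{V>\lambda\}}$. We claim that
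\begin{equation}\label{maxp}
V\leq V_f+8\lambda\qquad\text{on }\R^3 .
\end{equation}
This is the classical weak maximum principle for Riesz potentials \cite{Landkof}. Indeed, $V$ is lower semi-continuous, so the non-empty set $\{V\leq\lambda\}$ contains a point $\x'$ nearest to any given $\x$. Every $\y$ in this set satisfies $|\x'-\y|\leq2|\x-\y|$. Hence $V_{\bar\rho-f}(\x)\leq2^\alpha V(\x')\leq8\lambda$.

On $\{f>0\}$, we have $\Pi'(f)+\Psi\leq V$. Moreover, $\Pi(f)\leq f\Pi'(f)$ and
\[
K(f)\leq\int_0^\infty m_f(s)L(m_{\bar\rho}(s))s^{-3}\dd s=\int f\Psi\dd\x .
\]
By \eqref{maxp}, it follows that $U(f)+K(f)\leq\int fV\dd\x\leq2W(f)+8\lambda\phi(\lambda)$. Given $\epsilon\in(0,\frac14)$, Lemma \ref{coer}(b) then yields $W(f)\leq18\epsilon\lambda\phi(\lambda)$ for all large $\lambda$. Since $V_f>\lambda$ on $\{V>9\lambda\}$, we obtain
\[
\phi(9\lambda)\leq2\lambda^{-1}W(f)\leq36\epsilon\,\phi(\lambda)\qquad\text{for all large }\lambda .
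\]
As $\epsilon$ is arbitrary, $\phi$ decays faster than any power, and $\int\bar\rho V^n\dd\x<\infty$ for all $n\ge1$. By \eqref{growth} and \eqref{EL}, $\bar\rho^{\gamma-1}\leq C(1+V)$. Thus $\bar\rho\in L^n$ for all $n\in[1,\infty)$, and $V$ is continuous and tends to zero at infinity. The function $\Psi:[0,\infty)\to[0,\infty]$ is continuous, and $\Pi'$ is a homeomorphism of $[0,\infty)$. The remaining claims now follow from \eqref{EL}.
\end{proof}

We call a density a \emph{test density} if it is non-zero, bounded, and compactly supported in $\{r>0\}$. Under the dilation $\varphi_\lambda:=\lambda^3\varphi(\lambda\,\cdot)$, the mass is preserved, $W$ and $\int\varphi^q$ are multiplied by $\lambda^\alpha$, and $K$ is multiplied by $\lambda^2$. By radial rearrangement, truncation and homogeneity, the constant $C_*$ in Lemma \ref{HLS} is approached by test densities of any prescribed mass.

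\begin{lemma}\label{binding}
There exists $\kappa=\kappa(\alpha,\gamma,p,M)>0$ such that, in each regime, $\tilde g_M<0$ and every minimiser $\bar\rho$ over $Y_M$ has $\mu>0$.
\end{lemma}

\begin{proof}
Suppose first that $M>M_-$. Since $\limsup_{\rho\to0}\Pi(\rho)\rho^{-q}\leq\frac{C_*}{2\alpha}M_-^{2-q}$, there is a test density $\varphi$ of mass $M$ such that
\begin{equation}\label{neg}
U(\varphi_\lambda)-W(\varphi_\lambda)\leq-c\lambda^\alpha\qquad\text{for all small }\lambda>0,
\end{equation}
with $c>0$. Also, $M_-<\infty$ implies $\Pi'(\rho)\leq C\rho^{\alpha/3}$ for $\rho\leq1$. Since $|\x|^{-3}$ is not integrable at infinity on a cone, no density $\varrho$ can satisfy, for any $c>0$,
\begin{equation}\label{halo}
\Pi'(\varrho)\geq c|\x|^{-\alpha}\qquad\text{for a.e.\ large }\x\text{ with }r\geq|z| .
\end{equation}

\Case{1} Let $\alpha<2$ and $M>M_-$. Here we argue as in \cite[\S3]{Charles}. Since $K(\varphi_\lambda)=O(\lambda^2)$, \eqref{neg} gives $\tilde g_M<0$. So $\bar\rho\not\equiv0$, and $V_{\bar\rho}\geq c|\x|^{-\alpha}$ at infinity. If $\mu=0$, then \eqref{EL} and $\Psi\leq L(M)/(2r^2)$ imply \eqref{halo}, which is impossible.

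\Case{2} Assume (R$_3$). Fixing $\lambda$ in \eqref{neg}, we see from \eqref{Kadd} that $\tilde g_M<0$ when $\kappa$ is small. Suppose that no $\kappa$ has the second property. Then there are $L_k$ satisfying \eqref{L}, with $L_k(M)\to0$, and corresponding minimisers $\varrho_k=\varrho_k^\#$ with multiplier zero. By Lemma \ref{coer}(a), this sequence is controlled, with limiting profile $0$. It is almost minimising for that profile, by \eqref{Kadd} and because the infimum of $U-W$ is approached by densities that vanish near the axis. By Lemma \ref{lsc} and \eqref{neg}, a subsequence converges a.e.\ to a density $\varrho\not\equiv0$. Applying Fatou's lemma in
\[
\Pi'(\varrho_k)\geq V_{\varrho_k}-\frac{L_k(M)}{2r^2}
\]
gives $\Pi'(\varrho)\geq V_\varrho$ a.e. This again implies \eqref{halo}, a contradiction.

\Case{3} Assume (R$_2$), with $p(\rho)=o(\rho^q)$ at infinity and $L(M)\leq\kappa$. We may suppose $\bar\rho=\bar\rho^\#$. For $s\in[1,2]$, set $f_s=\bar\rho\one_{B_s}$ and $h_s=\bar\rho-f_s$. We first show that removing $h_s$ costs a bounded amount of energy. All constants in this case are independent of $L$.

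By \eqref{decay}, $h_s(B_t(\x))\leq Ct$ for all $\x$ and all $t\leq\frac12$. So \eqref{cube} gives $F_{h_s}(t)\leq Ct^{2\gamma-1}\int h_s^\gamma$ for such $t$. Since $\gamma>\gamma_*\geq\frac{1+\alpha}2$, we have $2\gamma-1>\alpha$. Taking $\delta$ small in \eqref{split} and using \eqref{growth}, we get
\[
W(h_s)\leq U(h_s)+C .
\]
For the interaction term, the set of $s\in[1,2]$ with $|\y|<s\leq|\x|$ has measure at most $\min\{1,|\x-\y|\}$. Using \eqref{decay} on dyadic balls about $\x$, we obtain
\begin{align*}
\int_1^2\!\!\int h_sV_{f_s}\dd\x\dd s&\leq\frac1\alpha\int_{|\x|\geq1}\bar\rho(\x)\int\frac{\min\{1,|\x-\y|\}}{|\x-\y|^\alpha}\bar\rho(\y)\dd\y\dd\x\\
&\leq C+C\sum_{n\geq0}2^{-n(2-\alpha)}\leq C .
\end{align*}
As $K(f_s)\leq K(\bar\rho)$, there are $C_1=C_1(\alpha,\gamma,p,M)>0$ and $s\in[1,2]$ such that
\begin{equation}\label{cut}
\G(f_s)\leq\G(\bar\rho)+C_1 .
\end{equation}

Now define
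\[
D:=\{3\leq r\leq4,\ |z|\leq1\},\qquad b:=\frac{M}{4\alpha7^\alpha},\qquad m_2:=\min\Big\{\frac M2,\ |D|\,(\Pi')^{-1}(b)\Big\}.
\]
Since $\Pi(\rho)=o(\rho^q)$ at infinity, every test density satisfies $U(\varphi_\lambda)-W(\varphi_\lambda)\to-\infty$ as $\lambda\to\infty$. We may thus fix a test density $\varphi$ of mass $m_2$ with $U(\varphi)-W(\varphi)\leq-C_1-2$. After a vertical translation, it vanishes on $B_2$. Choose $\kappa$ so that
\[
\frac\kappa2\int\frac{\varphi}{r^2}\dd\x\leq1,\qquad\frac{\kappa}{18}\leq b .
\]
Then $\tilde g_M\leq\G(\varphi)<0$. If $\|f_s\|_{L^1}\leq M-m_2$, then $f_s+\varphi\in Y_M$, and \eqref{Kadd} and \eqref{cut} give $\G(f_s+\varphi)\leq\G(\bar\rho)-1$. This contradicts minimality, so
\[
\bar\rho(B_2)>M-m_2\geq\frac M2 .
\]
Points of $D$ and $B_2$ are within distance $7$ of each other. Hence $V_{\bar\rho}\geq2b$ on $D$, while $\Psi\leq b$ there. If $\mu=0$, then \eqref{EL} gives $\bar\rho\geq(\Pi')^{-1}(b)$ on $D$, and so $\bar\rho(D)\geq m_2$. The total mass would then exceed $M$. Therefore $\mu>0$.
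\end{proof}

From now on, $\kappa$ is as in Lemma \ref{binding}. By Lemmas \ref{lsc}--\ref{binding}, we have $\tilde g_M=g_M$, and the minimisers over $Y_M$ are exactly the elements of $\cS$. It remains to treat sequences that are not symmetric in $z$. The following lemma takes the place of strict subadditivity.

\begin{lemma}\label{gain}
Let $\varrho=f+h$, where $f$ and $h$ are densities with $fh=0$. For $N>0$, set $\epsilon:=\varrho^\#(\{r>N\})+2\varrho^\#(\{|z|>N/4\})$. Then
\[
W(\varrho^\#)\geq W(f)+W(h)+\frac{(\|f\|_{L^1}-\epsilon)_+(\|h\|_{L^1}-\epsilon)_+}{\alpha(3N)^\alpha}.
\]
\end{lemma}

\begin{proof}
For $\xi=(X,\tau)\in\R^2\times(0,\infty)$, let $a(\xi)$ and $b(\xi)$ be the measures of $\{z\,|\,f(X,z)>\tau\}$ and $\{z\,|\,h(X,z)>\tau\}$. The corresponding measure for $\varrho$ is $a+b$, which is finite a.e. We use primes for a second point $\xi'=(X',\tau')$, and set
\[
I(l,l'):=\int_{-l/2}^{l/2}\int_{-l'/2}^{l'/2}\big(|X-X'|^2+(z-w)^2\big)^{-\frac\alpha2}\dd w\dd z .
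\]
The layer cake formula gives $2\alpha W(f^\#)=\iint I(a,a')\dd\xi\dd\xi'$, and likewise for $h$ and $\varrho$.

Let $\ell\geq\max\{a+b,a'+b'\}$. An interval of length $a$ centred at $0$ is disjoint from one of length $b$ centred at $\ell$. We apply Lemma \ref{Riesz} to their union and to the analogous union for $a',b'$. This yields
\[
I(a+b,a'+b')\geq I(a,a')+I(b,b')+(ab'+a'b)\big(|X-X'|^2+4\ell^2\big)^{-\frac\alpha2}.
\]
If both $\xi$ and $\xi'$ lie in $\Sigma:=\{|X|\leq N,\ a+b\leq N\}$, we take $\ell=N$. Otherwise we discard the last term. Integration gives
\[
W(\varrho^\#)\geq W(f^\#)+W(h^\#)+\frac{1}{\alpha(3N)^\alpha}\int_\Sigma a\dd\xi\int_\Sigma b\dd\xi .
\]
At least half of a centred interval longer than $N$ lies in $\{|z|>N/4\}$. Hence $\int_{\Sigma^c}(a+b)\dd\xi\leq\epsilon$. Since $\int a\dd\xi=\|f\|_{L^1}$ and $\int b\dd\xi=\|h\|_{L^1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{compact}
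Let $\varrho_k$ be almost minimising. After passing to a subsequence and translating vertically, there is $\bar\rho\in\cS$ such that \eqref{conv} holds and $\varrho_k\to\bar\rho$ in $L^1$.
\end{lemma}

\begin{proof}
We exclude vanishing and dichotomy, in the terminology of \cite{Lions84}, in three steps. We pass to subsequences without comment.

\Step{1} By \eqref{decay}, Lemma \ref{lsc} applies to $\varrho_k^\#$. The limit has mass $M=\lim M_k$, so the convergence holds in $L^1$ by Scheff\'e's lemma. Hence $\varrho_k^\#$ is tight, $\|\varrho_k\|_{L^1}\to M$, and $W(\varrho_k^\#)$ has a positive limit. Since $\G_{L_k}(\varrho_k^\#)\to g_M$, we also have
\begin{equation}\label{defect}
0\le W(\varrho_k^\#)-W(\varrho_k)=\G_{L_k}(\varrho_k)-\G_{L_k}(\varrho_k^\#)\longrightarrow0 .
\end{equation}

\Step{2} If $\sup_{\x}\varrho_k(B_1(\x))\to0$, then $F_{\varrho_k}(t)\to0$ for every $t$. By \eqref{short} and dominated convergence, $W(\varrho_k)\to0$, contrary to Step 1. So there are $\x_k$ with $\varrho_k(B_1(\x_k))\geq c>0$. The radii $r(\x_k)$ are bounded, since $m_{\varrho_k}=m_{\varrho_k^\#}$ and $\varrho_k^\#$ is tight. After vertical translations, $\varrho_k$ therefore converges weakly in $L^\gamma$ to a density of mass $m\in(0,M]$.

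\Step{3} Suppose $m<M$. Choose $R_k\to\infty$ so slowly that $\varrho_k(B_{R_k})$ and $\varrho_k(B_{2R_k})$ both tend to $m$. Set $f_k=\varrho_k\one_{B_{R_k}}$ and $h_k=\varrho_k-f_k$. By \eqref{split}, for every $\delta>0$,
\[
0\le W(\varrho_k)-W(f_k)-W(h_k)\leq W_\delta(\varrho_k)+C\delta^{-\alpha}\varrho_k(B_{2R_k}\setminus B_{R_k})+CR_k^{-\alpha}.
\]
With \eqref{short} and \eqref{defect}, this gives $W(\varrho_k^\#)-W(f_k)-W(h_k)\to0$. On the other hand, by tightness we can fix $N$ such that, for all $k$, the number $\epsilon$ in Lemma \ref{gain} is at most $\frac12\min\{m,M-m\}$. That lemma gives a positive lower bound for the same difference, which is a contradiction.

Thus $m=M$. The translated sequence is then tight, so it satisfies \eqref{far}. We conclude by Lemma \ref{lsc} and Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The statements on $g_M$ and $\cS$ follow from Lemmas \ref{coer} and \ref{lsc}--\ref{binding}. A minimising sequence in $X_M$ is almost minimising by Lemma \ref{coer}(a), so Lemma \ref{compact} applies to it.
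\end{proof}

\section{Stability under general axisymmetric perturbations}\label{stability}

Throughout this section, the assumptions of Theorem \ref{thmE} hold. All stars in $\cS$ have the same angular momentum distribution $\bar\nu$, namely the image of Lebesgue measure on $[0,M]$ under $\sqrt L$. Note that $L_{\bar\nu}=L$.

We shall use the bathtub principle in the following form. Let $j$ have distribution $\nu$ with respect to a finite measure $\pi$. Let $S$ be a set with $\pi(S)=m\in(0,\nu(\R))$, and put $\lambda=L_\nu(m)$. Then
\begin{equation}\label{bath}
\int_Sj^2\dd\pi\geq\lambda m-\int(\lambda-j^2)_+\dd\pi=\int_0^mL_\nu .
\end{equation}
Equality forces $j^2\leq\lambda$ on $S$ and $j^2\geq\lambda$ off $S$, $\pi$-a.e. For $m=0$ or $m=\nu(\R)$, the outer terms are equal. If $\nu=\bar\nu$, the equality statement also holds at these endpoints, with $\lambda=L(m)$.

For a state with distribution $\nu$, we take $\pi=\rho\dd\x$ and $S=\{r\leq s\}$, and integrate against $s^{-3}\dd s$. By \eqref{KA}, the bracket in the identity
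\begin{equation}\label{Esplit}
E(\rho,\M)=\G_{L_\nu}(\rho)+\Big[\frac12\int\frac{\rho j^2}{r^2}\dd\x-K_{L_\nu}(\rho)\Big]+\frac12\int\frac{(\M\cdot\boldsymbol{e}_r)^2+(\M\cdot\boldsymbol{e}_3)^2}{\rho}\dd\x
\end{equation}
is non-negative.

\begin{lemma}\label{states}
Let $(\rho_k,\M_k)$ be states whose distributions $\nu_k$ converge narrowly to $\bar\nu$, that is, against bounded continuous functions. Suppose that
\[
\limsup_{k\to\infty}E(\rho_k,\M_k)\leq g_M,\qquad\sup_kW(\rho_k)<\infty .
\]
If $\gamma\leq\frac6{6-\alpha}$, suppose also that $L_{\nu_k}(m)\geq c_1m^\omega$. Then, after passing to a subsequence and translating vertically, there is $\bar\rho\in\cS$ such that $d((\rho_k,\M_k),\bar\rho)\to0$ and $W(\rho_k)\to W(\bar\rho)$.
\end{lemma}

\begin{proof}
The proof has two steps.

\Step{1} Set $L_k:=L_{\nu_k}$. Narrow convergence implies convergence of the masses, and of the quantile functions at continuity points of the limit. Hence $L_k\to L$ on $(0,M)$. By \eqref{Esplit} and the bound on $W(\rho_k)$, the sequence $\rho_k$ is almost minimising. Lemma \ref{compact} provides translations and a limit $\bar\rho\in\cS$, and shows that $\G_{L_k}(\rho_k)\to g_M$. The last two terms in \eqref{Esplit} therefore tend to zero. In particular,
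\begin{equation}\label{norm}
\frac12\int\frac{\rho_kj_k^2}{r^2}\dd\x\longrightarrow K_L(\bar\rho).
\end{equation}
Only the convergence of the azimuthal component remains to be shown.

\Step{2} Let $\pi_k$ be the image of $\rho_k\dd\x$ under $\x\mapsto(r,j_k)\in[0,\infty)\times\R$. Both marginals converge narrowly, so a subsequence of $\pi_k$ converges narrowly to a measure $\pi$. We have $\pi(\{r\leq s\})=m_{\bar\rho}(s)$, and the second marginal of $\pi$ is $\bar\nu$. Lower semi-continuity, \eqref{norm} and \eqref{KA} give
\[
\int_0^\infty\Big(\int_{\{r\leq s\}}j^2\dd\pi-A(m_{\bar\rho}(s))\Big)s^{-3}\dd s\leq0 .
\]
By \eqref{bath}, the integrand is non-negative, so it vanishes for a.e.\ $s$. For such $s$, we have $\pi$-a.e.\ that $j^2\leq L(m_{\bar\rho}(s))$ on $\{r\leq s\}$ and $j^2\geq L(m_{\bar\rho}(s))$ on $\{r>s\}$. We use this for a countable dense set of $s$. Since $L\circ m_{\bar\rho}$ is continuous and $\bar\nu$ is carried by $[0,\infty)$, it follows that
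\[
j=\bar\jmath(r):=\sqrt{L(m_{\bar\rho}(r))}\qquad\pi\text{-a.e.}
\]
Hence $\int\rho_k\min\{1,|j_k-\bar\jmath|\}\dd\x\to0$, and a subsequence of $j_k$ converges to $\bar\jmath$ a.e.\ on $\{\bar\rho>0\}$.

The functions $w_k:=\sqrt{\rho_k}\,j_k/r$ are bounded in $L^2$ and converge to $\bar w:=\sqrt{\bar\rho}\,\bar\jmath/r$ a.e.\ on $\{\bar\rho>0\}$. Thus $\int w_k\bar w\to\int\bar w^2$. By \eqref{norm}, also $\int w_k^2\to\int\bar w^2$. Therefore $w_k\to\bar w$ in $L^2$.
\end{proof}

By Lemma \ref{coer}(a), $W^*:=\sup_{\cS}W$ is finite. Applying Lemma \ref{states} to the stars themselves, we see that $\cS$ is compact with respect to $d$, up to vertical translations.

\begin{proof}[Proof of Theorem \ref{thmS}]
We argue by contradiction, as in \cite{Rein,LS09,Charles}, in three steps. Call a time \emph{good} if (b) and (c) of Definition \ref{sol} hold at that time.

\Step{1} If the theorem fails, there are $\varepsilon>0$, admissible solutions $(\rho^k,\M^k)$ and good times $t_k$ such that $d((\rho_0^k,\M_0^k),\cS)\to0$ and
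\begin{equation}\label{away}
d\big((\rho^k,\M^k)(t_k),\cS\big)\geq\varepsilon .
\end{equation}
By the compactness of $\cS$, we may assume that the initial data converge with respect to $d$, and a.e., to a fixed $\bar\rho\in\cS$. Then $j_0^k\to\bar\jmath$ a.e.\ on $\{\bar\rho>0\}$ and $\rho_0^k\to\bar\rho$ in $L^1$, so the initial distributions $\nu_k$ converge narrowly to $\bar\nu$. The initial kinetic and internal energies converge, and $\liminf W(\rho_0^k)\geq W(\bar\rho)$ by Fatou's lemma. Thus $\limsup E(\rho_0^k,\M_0^k)\leq g_M$.

Consequently, Lemma \ref{states} applies to $(\rho^k,\M^k)(s_k)$ for any good times $s_k$ along which $W(\rho^k(s_k))$ is bounded. Since $\cS$ is invariant under vertical translations, we shall contradict \eqref{away} once we show that $W(\rho^k(t_k))$ is bounded.

\Step{2} In part (b), Lemma \ref{rings} shows that \eqref{R2} holds for the profiles $L_{\nu_k}$, with constants independent of $k$. Hence $W\leq\frac12(U+K_{L_{\nu_k}})+C$. By \eqref{Esplit}, we obtain $W(\rho^k(t_k))\leq E(\rho_0^k,\M_0^k)+2C$, as required.

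\Step{3} In part (a), we first show that $W(\rho(t))$ is continuous in time for every admissible solution. By Definition \ref{sol}(a), $\|\rho(t)\|_{L^\gamma}$ and $\|\M(t)\|_{L^1}$ are locally essentially bounded. By the continuity equation, after a modification on a null set of times, $\rho$ is weakly continuous into $L^\gamma$, $\rho(0)=\rho_0$, and
\[
\Big|\int(\rho(t)-\rho(s))\zeta\dd\x\Big|\leq C|t-s|\,\|\nabla\zeta\|_{L^\infty}
\]
on compact time intervals. Approximation extends this estimate to all bounded Lipschitz functions $\zeta$. The choice $\zeta=\chi_\delta*(\rho(t)+\rho(s))$ shows that $(W-W_\delta)(\rho(t))$ is continuous. By Lemma \ref{cubes}, $W_\delta(\rho(t))\to0$ locally uniformly in $t$ as $\delta\to0$. This proves the continuity.

Since $\rho_0^k\to\bar\rho$ in $L^1$ and $\rho_0^k$ is bounded in $L^\gamma$, Lemma \ref{cubes} and \eqref{split} also give $W(\rho_0^k)\to W(\bar\rho)\leq W^*$. Suppose that $W(\rho^k(t_k))>W^*+2$ along a subsequence. For large $k$, the set of times at which
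\[
W^*+1<W(\rho^k(t))<W^*+2
\]
is then open and non-empty, so it contains a good time $s_k$. By Lemma \ref{states}, a subsequence of $W(\rho^k(s_k))$ converges to a value at most $W^*$, which is impossible. Hence $W(\rho^k(t_k))$ is bounded, and the proof is complete.
\end{proof}

\begin{remark}\label{recover}
The axisymmetric solutions considered in \cite[Theorem 2.5]{Charles} have mass $M$ and satisfy $j=\sqrt{L(m_{\rho(t)}(r))}$, up to the sense of rotation. So they are admissible, with distribution $\bar\nu$. That theorem uses two functionals $d_1,d_2$, which satisfy
\[
(d_1+d_2)(\varrho,\bar\rho)=\G(\varrho)-\G(\bar\rho)+W(\varrho-\bar\rho).
\]
Its smallness assumption makes $E(\rho_0,\M_0)-g_M$ small, so that Lemma \ref{states} applies. Conversely, since $\gamma=q$, the convergence in Lemma \ref{states} makes $d_1+d_2$ and the $L^{\frac6{6-\alpha}}$ distance tend to zero. This recovers that theorem, with a time-dependent translation, without its subhomogeneity assumption or its condition (A$_4$).
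\end{remark}

\section{Collapse beyond the thresholds}\label{sharp}

\begin{proof}[Proof of Theorem \ref{thmO}]
Let $f\in Y_M$ be supported in $\{r\leq1\}$. Spreading the missing mass uniformly over $\{2\leq r\leq3,\,|z|\leq1\}$ and using \eqref{Kadd}, we obtain $g_M\leq\G(f)+C$, with $C$ independent of $f$. For (a)--(c), it suffices to make $\G(f)$ tend to $-\infty$.

\Case{(a)} Here $\alpha\in(1,2)$. Let $f$ be uniform, with mass $M$, on the ring $\{R\leq r\leq R+t,\,|z|\leq t\}$, where $t=R^b$, $b>1$ and $R\leq\frac12$. Every point of the ring has mass at least $ct/R$ within distance $3t$. Hence $W(f)\geq ct^{1-\alpha}/R$, and
\[
\G(f)\leq CR^{-(1+2b)(\gamma-1)}+CR^{-2}-cR^{-1-b(\alpha-1)}.
\]
For $b=\frac1{\alpha-1}$, we have $1+b(\alpha-1)=2$ and $(1+2b)(\gamma-1)=\frac{(\alpha+1)(\gamma-1)}{\alpha-1}<2$, because $\gamma<\frac{3\alpha-1}{\alpha+1}$. For slightly larger $b$, the negative term dominates as $R\to0$.

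\Case{(b)} Let $f$ be uniform, with mass $m$, on $\{t\leq r\leq2t,\,|z|\leq t\}$, where $t=\epsilon m^{\frac{2-\gamma}{3+\alpha-3\gamma}}$. Since $\omega_*=1+\frac{(2-\alpha)(2-\gamma)}{3+\alpha-3\gamma}$, we have
\begin{align*}
\G(f)&\leq Cm^\gamma t^{-3(\gamma-1)}+mL(m)t^{-2}-cm^2t^{-\alpha}\\
&=\epsilon^{-\alpha}m^{\frac{6-(6-\alpha)\gamma}{3+\alpha-3\gamma}}\big(C\epsilon^{3+\alpha-3\gamma}+\epsilon^{\alpha-2}L(m)m^{-\omega_*}-c\big).
\end{align*}
The power of $m$ in front is negative. We fix $\epsilon$ small, and let $m\to0$ along a sequence on which $L(m)m^{-\omega_*}\to0$.

\Case{(c)} Here $\Pi(\rho)\rho^{-q}\to\frac{C_*}{2\alpha}M_+^{2-q}$ as $\rho\to\infty$. Since $M_L>M_+$, there is a test density $\varphi$ of mass $M_L$ with $W(\varphi)>\frac{C_*}{2\alpha}M_+^{2-q}\int\varphi^q$. As $K(\varphi_\lambda)=0$, we get $\G(\varphi_\lambda)\leq-c\lambda^\alpha$ for all large $\lambda$.

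\smallskip

For the final assertion, \eqref{key2} gives $W\leq Cc_0^{-\vartheta_0}(U+K)\leq\frac12(U+K)$ when $c_0$ is large. So $\G>0$ on $X_M$. On the other hand, $\G(\varphi_\lambda)\to0$ as $\lambda\to0$ for any test density of mass $M$.
\end{proof}

\appendix
\section{Convolution inequalities}

We record the two classical inequalities used above. The first is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} combined with H\"older's inequality.

\begin{lemma}\label{HLS}
Let $\alpha\in(0,3)$ and $q=\frac{3+\alpha}3$. There is a least constant $C_*\in(0,\infty)$ such that, for all non-negative $f\in L^1(\R^3)\cap L^q(\R^3)$,
\[
\iint\frac{f(\x)f(\y)}{|\x-\y|^\alpha}\dd\x\dd\y\leq C_*\|f\|_{L^1}^{2-q}\|f\|_{L^q}^q .
\]
\end{lemma}

\begin{lemma}[{Riesz's rearrangement inequality \cite[Theorems 3.7 and 3.9]{LL}}]\label{Riesz}
Let $f,h\in L^1(\R^n)$ be non-negative, with symmetric decreasing rearrangements $f^*,h^*$. Let $\chi\geq0$ be radial and strictly decreasing to zero. Then
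\[
\iint f(\x)\chi(\x-\y)h(\y)\dd\x\dd\y\leq\iint f^*(\x)\chi(\x-\y)h^*(\y)\dd\x\dd\y .
\]
If $f,h\not\equiv0$ and the two sides are finite and equal, then $f$ and $h$ are translates of $f^*$ and $h^*$ by the same vector.
\end{lemma}

\end{document}
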